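# Two-loop QCD gauge coupling at high temperatures, with quark masses and chemical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the 2-loop gauge coupling of dimensionally reduced QCD for quarks of arbitrary masses and chemical potentials. At this order it was previously known only for massless quarks at zero density. The result is exact in $m/T$ and $\mu/T$. It consists of products of 1-loop thermal functions and an absolutely convergent double Matsubara sum of an elementary function. It contains the known massless coupling and the 2-loop decoupling relation for $\alpha_s$ as limits. We give closed forms for massless quarks at any density and for the leading light-quark and heavy-quark corrections, and discuss the application to the spatial string tension.

## 1. Introduction

Static observables of hot QCD at distances large compared with $1/T$ are described by a three-dimensional effective theory, electrostatic QCD (EQCD) [1]. Its gauge coupling $g_E^2$ sets the scale of the non-perturbative colour-magnetic sector. Laine and Schröder [2] determined $g_E^2$ at 2-loop order and showed that this correction brings the predicted spatial string tension close to four-dimensional lattice data. Similar agreement was later found with 2+1 flavours [3].

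For pure Yang–Mills theory the matching has since reached 3-loop order [4,5], while the fermionic 3-loop terms remain undetermined [6]. The 2-loop quark contribution of Ref. [2] assumes vanishing masses and chemical potentials. The dependence on chemical potentials [7] and on masses [8] is known only at 1-loop order, so the 2-loop accuracy is lost at finite density and near every quark threshold.

Two related quantities have been taken further. Ref. [9] obtained the 2-loop Debye mass with massive quarks, and noted that $g_E^2$ is the harder problem. Ref. [10] obtained the 2-loop magnetic susceptibility of massless quarks at finite density, which is equivalent to the massless limit of the Abelian colour structure considered below.

The purpose of this paper is to determine the complete 2-loop $g_E^2$ for arbitrary masses and chemical potentials. We evaluate the background field effective action [11] in a constant field, as is customary for the Euler–Heisenberg Lagrangian [12]. The integrals are reduced with a thermal form of the dimensional recurrence for 2-loop vacuum integrals [13]. In the massless case this gives instances of the known factorisation of 2-loop sum-integrals [14]. The computation is short enough to be displayed in full.

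Section 2 contains the derivation, ending in eqs. (2.20)–(2.22). Section 3 treats limiting cases and numerical size, and Section 4 the spatial string tension. We conclude in Section 5.

## 2. Effective gauge coupling

### 2.1. Setup

Consider a simple gauge group with adjoint Casimir $C_A$, and Dirac quarks in a representation with Casimir $C_F$ and index $T_R$. For QCD, $T_R=1/2$. Flavour $f$ has mass $m_f$ and chemical potential $\mu_f$. We work in $d=3-2\epsilon$ spatial dimensions and usually omit the flavour index.

Quark momenta $P,R$ have frequencies of the form $(2n+1)\pi T+i\mu$, and $Q=R-P$ is bosonic. With $\sum\!\!\!\!\!\int\;\equiv T\sum\int d^dp/(2\pi)^d$, define

$$
D_1=P^2+m^2,\qquad D_2=R^2+m^2,\qquad D_3=Q^2,
$$
$$
f_n=\sum\!\!\!\!\!\!\int\frac1{D_1^n},\qquad h_n=\sum\!\!\!\!\!\!\int\frac{p_0}{D_1^n},\qquad b_n=\sum\!\!\!\!\!\!\int\frac1{D_3^n}. \tag{2.1}
$$

In the background field gauge, the coupling follows from the slope of the static transverse self-energy, Taylor-expanded before integration [2]:

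$$
\frac{T}{g_E^2}=\frac1{g_B^2}+\Pi_1'+g_B^2\,\Pi_2'+O(g_B^4),\qquad
\Pi_1'=\frac{d-25}{6}C_Ab_2+\frac43T_R\sum_f f_2 . \tag{2.2}
$$

Here $g_B$ is the bare coupling. A 2-loop graph contains at most one quark loop, so

$$
\Pi_2'=\Pi'_{2,\rm YM}-T_R\sum_f\,(C_FX_F+C_AX_A). \tag{2.3}
$$

We take the gluonic term from Ref. [2]. The task is to compute $X_F$ and $X_A$.

### 2.2. The quark graph in a constant field

The Taylor-expanded effective action is local and gauge invariant. The coefficient of $F_{ij}^aF_{ij}^a$ can therefore be read off from a constant field $F_{12}^a=B^a$ in the Cartan subalgebra. Absorbing the coupling into the field, the $O(B^2)$ action per four-volume is $\frac12B^aB^a\,T/g_E^2$.

Only one 2-loop vacuum graph contains quarks. Its quark lines have charges $e_1,e_2$, which are eigenvalues of $B^aT^a$, and its gluon has charge $e_3=e_2-e_1$. The Schwinger phases of the three lines cancel, leaving

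$$
\Gamma_2=-\frac{g_B^2}{2}\sum_{\rm colours}\sum\!\!\!\!\!\!\int_{P,R}{\rm tr}\big[\gamma_\mu S_{e_1}(P)\gamma_\nu S_{e_2}(R)\big]\,\mathcal G^{e_3}_{\mu\nu}(Q). \tag{2.4}
$$

In units of $T_RB^aB^a$, the colour sum replaces

$$
e_1^2,\,e_2^2\to C_F,\qquad e_1e_2\to C_F-\tfrac12C_A,\qquad -e_1e_3,\,e_2e_3\to\tfrac12C_A,\qquad e_3^2\to C_A .
$$

We use the Feynman gauge. Since the background solves the classical field equation, a change of gauge adds a multiple of $\mathcal D_\mu(\mathcal D^2)^{-2}\mathcal D_\nu$ to $\mathcal G$. The Ward identity turns its contribution into the induced colour charge, which is $O(B^2)$, times $\sum\!\!\!\!\!\int\; q_0/Q^4=0$. The result is thus gauge independent.

Let $\perp$ denote the $(1,2)$-plane, $\parallel$ its complement, and $\Sigma=-i\gamma_1\gamma_2$. The translation-invariant parts of the propagators are [12]

$$
S_e=\int_0^\infty\! ds\;{\rm e}^{-s(m^2+P_\parallel^2)-p_\perp^2\tanh(es)/e}\Big[(m-i\gamma\!\cdot\! P_\parallel)(1+\Sigma\tanh es)-\frac{i\gamma\!\cdot\! p_\perp}{\cosh^2es}\Big],
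$$
$$
\mathcal G^e_{\mu\nu}=\int_0^\infty\! ds\;{\rm e}^{-sQ_\parallel^2-q_\perp^2\tanh(es)/e}\,\frac{[\exp(-2ise\,\varepsilon)]_{\mu\nu}}{\cosh es},
$$

where $\varepsilon_{12}=-\varepsilon_{21}=1$ are the only non-zero entries of $\varepsilon$. To second order,

$$
\begin{aligned}
S_e&=\frac{m-i\gamma\!\cdot\! P}{D_1}+e\,\frac{\Sigma(m-i\gamma\!\cdot\! P_\parallel)}{D_1^2}+2e^2\Big[\frac{p_\perp^2(m-i\gamma\!\cdot\! P)}{D_1^4}+\frac{i\gamma\!\cdot\! p_\perp}{D_1^3}\Big],\\
\mathcal G^e_{\mu\nu}&=\frac{\delta_{\mu\nu}}{D_3}-\frac{2ie\,\varepsilon_{\mu\nu}}{D_3^2}+e^2\Big[\delta_{\mu\nu}\Big(\frac{2q_\perp^2}{D_3^4}-\frac1{D_3^3}\Big)+\frac{4\delta^\perp_{\mu\nu}}{D_3^3}\Big].
\end{aligned}\tag{2.5}
$$

The traces require $\gamma_\mu\Sigma\gamma_\mu=(d-3)\Sigma$, $\;\gamma_\mu\Sigma\,\gamma\!\cdot\! P_\parallel\gamma_\mu=(5-d)\Sigma\,\gamma\!\cdot\! P_\parallel$ and $\varepsilon_{\mu\nu}\gamma_\mu\Sigma\gamma_\nu=-2i$. Set

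$$
t=8m^2+2(d-1)(D_1+D_2-D_3),\qquad k=m^2+P_\parallel\!\cdot\! R_\parallel=\tfrac12(D_1+D_2-D_3)-p_\perp\!\cdot r_\perp .
$$

The coefficients of $e_1^2$, $e_1e_2$, $-e_1e_3$ and $e_3^2$ in ${\rm tr}[\dots]\,\mathcal G$ are, respectively,

$$
\begin{aligned}
t_a&=\frac{2p_\perp^2\,t}{D_1^4D_2D_3}-\frac{8(d-1)\,p_\perp\!\cdot r_\perp}{D_1^3D_2D_3},&
t_b&=\frac{8m^2+4(d-5)k}{D_1^2D_2^2D_3},\\
t_c&=\frac{16k}{D_1^2D_2D_3^2},&
t_d&=\frac{(2q_\perp^2/D_3-1)\,t+32k}{D_1D_2D_3^3}.
\end{aligned}\tag{2.6}
$$

The terms $e_2^2$ and $e_2e_3$ follow from $t_a$ and $t_c$ by $P\leftrightarrow R$. Hence

$$
X_F=\sum\!\!\!\!\!\!\int\,(2t_a+t_b),\qquad X_A=\sum\!\!\!\!\!\!\int\,\big(t_c+t_d-\tfrac12t_b\big). \tag{2.7}
$$

We now introduce Schwinger parameters. For this step $\mu$ is taken imaginary; the continuation is justified in Section 2.4. Write

$$
\langle H\rangle=T^2\sum_{p_0,r_0}\int_0^\infty\!\frac{d^3s\;H(s)}{(4\pi)^dU^{d/2}}\;{\rm e}^{-\sum_is_ix_i},\qquad U=s_1s_2+s_1s_3+s_2s_3, \tag{2.8}
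$$

with $x_1=p_0^2+m^2$, $x_2=r_0^2+m^2$ and $x_3=q_0^2$. The bracket is symmetric under $s_1\leftrightarrow s_2$. The Gaussian integrals replace

$$
D_i^{-n-1}\to\frac{s_i^n}{n!},\qquad p_\perp^2\to\frac{s_2+s_3}U,\qquad q_\perp^2\to\frac{s_1+s_2}U,\qquad p_\perp\!\cdot r_\perp\to\frac{s_3}U .
$$

When a denominator is cancelled, we use $\sum\!\!\!\!\!\int\; p_\perp^2/D_1^{n+1}=f_n/n$ and its bosonic counterpart. The integrals that occur are

$$
J_1=\langle s_1\rangle,\quad J_2=\langle s_3\rangle,\quad J_3=\Big\langle\frac{s_1s_2s_3}U\Big\rangle,\quad J_4=\Big\langle\frac{s_1^2(s_2-s_3)}U\Big\rangle,\quad J_5=\Big\langle\frac{s_3^3}U\Big\rangle,
$$
$$
K_1=\langle s_1^2\rangle,\quad K_2=\langle s_1s_2\rangle,\quad K_3=\langle s_1s_3\rangle,\quad K_4=\langle s_3^2\rangle,
$$
$$
K_5=\Big\langle\frac{s_1^2s_2s_3}U\Big\rangle,\quad K_6=\Big\langle\frac{s_1s_2s_3^2}U\Big\rangle,\quad K_7=\Big\langle\frac{s_1^3(s_2-s_3)}U\Big\rangle .
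$$

Using $s_1(s_2+s_3)=U-s_2s_3$ and its permutations, we find

$$
\begin{aligned}
\textstyle\sum\!\!\!\!\!\int\; t_a&=2(d-1)J_4+\tfrac43(d-1)f_3(b_1-f_1)+\tfrac83m^2(K_1-K_5),\\
\textstyle\sum\!\!\!\!\!\int\; t_b&=4(d-5)\big(J_1-J_3-\tfrac12f_2^2\big)+8m^2K_2,\\
\textstyle\sum\!\!\!\!\!\int\; t_c&=8\,(J_3-J_1+f_2b_2),\\
\textstyle\sum\!\!\!\!\!\int\; t_d&=2(d-1)J_3-16(J_2+J_5)+\tfrac43(25-d)f_1b_3-\tfrac43m^2(K_4+2K_6).
\end{aligned}\tag{2.9}
$$

### 2.3. Reduction

The $J_i$ have overall ultraviolet divergences, whereas the $K_i$ do not. We therefore trade the former for 1-loop products and $m^2K_i$.

Let $\lambda(x)=\sum_ix_i^2-2\sum_{i<j}x_ix_j$, $\;\partial_i=\partial/\partial s_i$ and $\Box=\lambda(\partial)$. Denote by $\langle\cdot\rangle_i$ the expression (2.8) restricted to the face $s_i=0$. It factorises:

$$
\langle s_2^js_3^l\rangle_1=j!\,l!\,f_{j+1}b_{l+1},\qquad \langle s_1^js_2^l\rangle_3=j!\,l!\,f_{j+1}f_{l+1},\qquad \langle p_0r_0s_1^js_2^l\rangle_3=j!\,l!\,h_{j+1}h_{l+1}.
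$$

For any homogeneous polynomial $H$ of degree $n$,

$$
\begin{aligned}
\Big\langle d(2n+1-d)\frac HU+\Box H\Big\rangle={}&\langle(\partial_2+\partial_3-\partial_1)H\rangle_1+\langle(\partial_1+\partial_3-\partial_2)H\rangle_2\\
&+\langle(\partial_1+\partial_2-\partial_3)H+2(p_0r_0-m^2)H\rangle_3\\
&-4m^2\Big\langle\partial_3H-\frac d2\,\frac{(s_1+s_2)H}{U}\Big\rangle .
\end{aligned}\tag{2.10}
$$

To prove this, put $\psi=HU^{-d/2}$ and let $(i,j,l)$ be a permutation of $(1,2,3)$. From $(\partial_j+\partial_l-\partial_i)U=2s_i$ and Euler's theorem,

$$
\Box\psi=U^{-d/2}\big[\Box H+d(2n+1-d)H/U\big],
$$

which gives the left-hand side. Integrating $\Box$ by parts gives a bulk term $\lambda(x)\psi$, where $\lambda(x)=-4m^2q_0^2$ because $q_0=r_0-p_0$. On face $i$ it gives

$$
(\partial_j+\partial_l-\partial_i)\psi+(x_j+x_l-x_i)\psi .
$$

Edge terms are scaleless and vanish. The derivative acts only on $H$, since $s_i=0$. The factor $x_j+x_l-x_i$ equals $2r_0q_0$, $-2p_0q_0$ and $2(p_0r_0+m^2)$ on faces 1, 2 and 3. The first two are odd in $q_0$ and sum to zero. Finally, one more partial integration gives $\langle q_0^2H\rangle=\langle\partial_3H-\frac d2(s_1+s_2)H/U\rangle+\langle H\rangle_3$. This establishes eq. (2.10).

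Abbreviate

$$
\Delta=(d-2)(d-5),\qquad\Theta=d(7-d),\qquad\xi=h_2h_3-m^2f_2f_3 .
$$

The choices $H=Us_1,\ Us_3,\ s_1s_2s_3,\ s_1^2(s_2-s_3),\ s_3^3$ yield a triangular system:

$$
\begin{aligned}
-\Delta J_1&=f_2^2+4\xi+2(d-2)m^2(K_1+K_2),\\
-\Delta J_2&=2f_2b_2-f_2^2-4m^2[K_2+(4-d)K_3],\\
\Theta J_3-4J_1-2J_2&=-2f_2b_2-f_2^2-4m^2(K_2-dK_5),\\
\Theta J_4+2J_1-2J_2&=2f_2(f_2-b_2)+4f_3(f_1-b_1)+4\xi+m^2[4K_1+2d(K_2-3K_5+K_7)],\\
\Theta J_5+6J_2&=12f_1b_3-2m^2[(6-d)K_4+dK_6].
\end{aligned}\tag{2.11}
$$

At $\mu=0$ the first two relations are contained in eqs. (3.13)–(3.15) of Ref. [9]. Inserting the solution into eqs. (2.7) and (2.9) gives

$$
\begin{aligned}
X_F={}&\frac{(d-3)(d-4)}{\Delta\Theta}\Big[2(d^3-12d^2+41d-14)f_2^2-32f_2b_2\Big]\\
&-\frac{8(d-1)^2(d-6)}{3\Theta}f_3(b_1-f_1)+c_F\,\xi+m^2\sum_i\kappa_i^FK_i,\\[1ex]
X_A={}&-\frac{(d-3)(d-4)}{\Delta\Theta}\Big[(d^3-12d^2+39d-12)f_2^2+8(d^2-6d+1)f_2b_2\Big]\\
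&+\frac{4(d-1)(d^2-31d+144)}{3\Theta}f_1b_3+c_A\,\xi+m^2\sum_i\kappa_i^AK_i,
\end{aligned}\tag{2.12}
$$

where

$$
c_F=\frac{32(d^3-10d^2+29d-16)}{\Delta\Theta},\qquad c_A=\frac{8(d-1)(\Theta-8)}{\Delta\Theta}.
$$

For $m=\mu=0$, eq. (2.12) reproduces the fermionic part of $\Pi'_{T2}(0)$ in Ref. [2] term by term, for every $d$.

We show next that only $K_1$ and $K_4$ have poles. The coefficients needed for general $d$ are therefore

$$
\kappa_1^F=\frac{16}3+\frac{d-2}2c_F+\frac{8(d-1)(4-d)}\Theta,\quad
\kappa_1^A=\frac{d-2}2c_A,\quad
\kappa_4^F=0,\quad \kappa_4^A=\frac{32(6-d)}\Theta-\frac43. \tag{2.13}
$$

The values of all $\kappa_i$ at $d=3$ are listed in Table 1.

### 2.4. The remaining sum-integrals

Define

$$
\bar K_1=K_1-2f_2f_3,\qquad\bar K_4=K_4-2f_2b_3,\qquad \bar K_i=K_i\ \text{ otherwise}. \tag{2.14}
$$

Let $M_i=\sqrt{x_i}$ with ${\rm Re}\,M_i\ge0$, and $M=M_1+M_2+M_3$.

At fixed frequencies the spatial integrals are elementary in position space. For $d=3$ the propagator is ${\rm e}^{-M_ir}/4\pi r$. A factor $1/U$ gives $(4\pi)^2$ times the integral in $d=5$, where the propagator is $(1+M_ir){\rm e}^{-M_ir}/8\pi^2r^3$. Each factor $s_i$ acts as $-\partial/\partial M_i^2$. In units of $(4\pi)^{-2}$, the radial integral gives

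$$
s_1\to\frac1{2M_1M},\qquad s_3\to\frac1{2M_3M},\qquad\frac{s_1s_2s_3}U\to\frac1{6M^2},\qquad\frac{s_1^2(s_2-s_3)}U\to\frac{M_3-M_2}{6M_1M^2}. \tag{2.15}
$$

One more derivative produces the summands of all the $K_i$. In the same units, the subtractions in eq. (2.14) have summands $1/(8M_1^3M_2)$ and $1/(8M_3^3M_1)$. Thus

$$
(4\pi)^4\bar K_i=(4\pi T)^2\sum_{p_0,r_0}w_i+O(\epsilon), \tag{2.16}
$$

with the $w_i$ of Table 1.

For $q_0=0$, the odd powers of $M_3$ come from the region in which the gluon momentum is of order $M_3$. That region is scaleless at $M_3=0$ and vanishes in dimensional regularisation; its physics belongs to EQCD. The summand is then the $M_3^0$ term of the Laurent expansion at $M_1=M_2$.

| $i$ | $w_i$ for $q_0\ne0$ | $M_1^4w_i$ for $q_0=0$ | $\kappa_i^F$ | $\kappa_i^A$ |
|---|---|---|---|---|
| 1 | $\dfrac{M_2-M_1-M_3}{8M_1^3M_2M}+\dfrac1{4M_1^2M^2}$ | $1/16$ | $4/3$ | $-4/3$ |
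| 2 | $\dfrac1{4M_1M_2M^2}$ | $1/16$ | $-8/3$ | $16/3$ |
| 3 | $\dfrac1{4M_1M_3M^2}$ | $-1/16$ | $-16/3$ | $40/3$ |
| 4 | $\dfrac{M_1-M_2-M_3}{8M_3^3M_1M}+\dfrac1{4M_3^2M^2}$ | $1/32$ | $0$ | $20/3$ |
| 5 | $\dfrac1{6M_1M^3}$ | $1/48$ | $-28/3$ | $8$ |
| 6 | $\dfrac1{6M_3M^3}$ | $-1/32$ | $0$ | $16/3$ |
| 7 | $\dfrac{(M_3-M_2)(M+2M_1)}{12M_1^3M^3}$ | $-1/24$ | $4$ | $0$ |

*Table 1: Summands and their coefficients at $d=3$. Here $M_1=\sqrt{p_0^2+m^2}$, $M_2=\sqrt{r_0^2+m^2}$, $M_3=|r_0-p_0|$ and $M=M_1+M_2+M_3$.*

The sums (2.16) converge absolutely. For $q_0\neq0$, let $n_<$ and $n_>$ be the smallest and largest of $|{\rm Re}\,p_0|$, $|{\rm Re}\,r_0|$, $|q_0|$ in units of $\pi T$. The two larger $M_i$ are both of order $n_>$ and differ by $O(n_<)$. Every entry of Table 1 is consequently $O(n_<^{-2}n_>^{-2})$, which is summable. The $q_0=0$ terms fall off as $p_0^{-4}$. Near $d=3$ this power counting changes only by a factor $n_>^{O(\epsilon)}$, so the limit $\epsilon\to0$ may be taken under the sum.

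The bound is locally uniform in the strip $|{\rm Im}\,\mu|<\pi T$, where ${\rm Re}\,M_{1,2}>0$. The sums are therefore analytic in this strip, which justifies the continuation to real $\mu$. We define

$$
S_{F,A}=(4\pi T)^2\sum_{p_0,r_0}\sum_{i=1}^7\kappa_i^{F,A}\,w_i . \tag{2.17}
$$

### 2.5. Renormalisation and result

Let $\bar\mu$ be the $\overline{\rm MS}$ scale, $\omega=\sqrt{p^2+m^2}$ and $n_\pm=1/({\rm e}^{(\omega\mp\mu)/T}+1)$. The 1-loop functions that we need are

$$
\begin{gathered}
L=2\ln\frac{\bar\mu\,{\rm e}^{\gamma_E}}{4\pi T},\qquad
F=\ln\frac{\bar\mu^2}{m^2}-2\int_0^\infty\! dp\,\frac{n_++n_-}{\omega},\qquad G=-\frac12\frac{\partial F}{\partial m^2},\\
\chi=\frac1{\pi^2}\int_0^\infty\! dp\,\frac{2p^2+m^2}{\omega}\,(n_++n_-),\qquad
\eta=\frac{\partial}{\partial m^2}\Big[\int_0^\infty\! dp\,(n_+-n_-)\Big]^2 .
\end{gathered}\tag{2.18}
$$

Their relation to $f_n$, $h_n$, $b_n$ is given in Appendix A. In the following expansions we suppress a factor $(4\pi)^{-2}$ per loop.

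The first lines of $X_F$ and $X_A$ in eq. (2.12) become, respectively,

$$
-\frac2\epsilon-\frac{23}3+\frac83L-\frac{20}3F,\qquad\qquad-\frac{10}{3\epsilon}-\frac{86}9-\frac{16}3L-\frac43F .
$$

After the subtractions (2.14), and with eq. (2.13), the second lines become

$$
\begin{aligned}
X_F:\quad&\tfrac83\big(1-\tfrac76\epsilon\big)f_3(b_1-f_1)+\big(\tfrac{40}3+\tfrac{220}9\epsilon\big)m^2f_2f_3-\tfrac{32}3\eta+m^2S_F,\\
X_A:\quad&\tfrac{40}3\,b_3\big[f_1+(1+\epsilon)m^2f_2\big]+\tfrac{16}3\epsilon\,m^2f_2f_3-\tfrac83\eta+m^2S_A .
\end{aligned}\tag{2.19}
$$

Since $f_1+m^2f_2=-m^2-2\pi^2\chi+O(\epsilon)$, the only pole in eq. (2.19) is the term $16m^2f_3/\epsilon$ in $X_F$. It cancels when the bare mass $m_B^2=m^2(1-6C_Fg^2/\epsilon)$ is inserted into $\Pi_1'$. The poles of the first lines cancel against the 2-loop coupling counterterm, which contributes $-g^2T_R(2C_F+\frac{10}3C_A)/\epsilon$ per flavour to $1/g_B^2$.

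In terms of the $\overline{\rm MS}$ parameters $g^2(\bar\mu)$ and $m_f(\bar\mu)$, our result is

$$
\boxed{\begin{aligned}
\frac T{g_E^2}=\frac1{g^2}&-\frac1{(4\pi)^2}\Big[\frac{11L+1}3C_A-\frac43T_R\sum_fF\Big]\\
&-\frac{g^2}{(4\pi)^4}\Big[C_A^2\Big(\frac{34}3L+\frac{341}{18}-\frac{10}9\zeta_3\Big)+T_R\sum_f\big(C_Fx_F+C_Ax_A\big)\Big]+O(g^4)
\end{aligned}}\tag{2.20}
$$

where $\zeta_n=\zeta(n)$ and, for each flavour,

$$
x_F=-\frac{23}3+\frac83L-\frac{20}3F+G\Big[\frac{32\pi^2T^2}9+\frac{16\pi^2}3\chi+m^2(24+16F)\Big]-\frac{32}3\eta+m^2S_F, \tag{2.21}
$$

$$
x_A=-\frac{86}9-\frac{16}3L-\frac43F-\frac{10\zeta_3}{3}\frac{\chi}{T^2}+\frac{16}3m^2G-\frac83\eta+m^2S_A. \tag{2.22}
$$

The explicit scale dependence is $\partial x_F/\partial\ln\bar\mu=-8+32m^2G$ and $\partial x_A/\partial\ln\bar\mu=-40/3$. It cancels against the 2-loop running of $g^2$ and the 1-loop running of $m^2$.

## 3. Limiting cases and numerical evaluation

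### 3.1. Massless quarks at any density

The sums $S_{F,A}$ are finite at $m=0$, so they drop out of eqs. (2.21) and (2.22). Set $\hat\mu=\mu/2\pi T$ and $z=\frac12+i\hat\mu$, and let $\delta=-2\gamma_E-2\,{\rm Re}\,\psi(z)$, with $\psi$ the digamma function. Appendix A then gives

$$
\begin{aligned}
x_F&=-4L-\frac{23}3-\frac{20}3\delta-\frac{1+4\hat\mu^2}3\,{\rm Re}\,\psi''(z)-\frac{32}3\hat\mu\,{\rm Im}\,\psi'(z),\\
x_A&=-\frac{20}3L-\frac{86}9-\frac43\delta-\frac{10}9\zeta_3(1+12\hat\mu^2)-\frac83\hat\mu\,{\rm Im}\,\psi'(z).
\end{aligned}\tag{3.1}
$$

At $\mu=0$ we have $\delta=4\ln2$ and $\psi''(\frac12)=-14\zeta_3$, and recover the coefficient $\gamma_{E1}$ of Ref. [2].

An electromagnetic background corresponds to $e_1=e_2$, $e_3=0$, and so selects $x_F$. The first line of eq. (3.1) agrees, for all $\mu$, with the $O(\alpha_s)$ magnetic susceptibility in eq. (4.1) of Ref. [10]. To our knowledge the $\mu$-dependence of the second line is new.

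The leading density corrections are

$$
x_F-x_F|_{\mu=0}=\Big(\frac{784}3\zeta_3-124\zeta_5\Big)\hat\mu^2+O(\hat\mu^4),\qquad x_A-x_A|_{\mu=0}=\frac{128}3\zeta_3\,\hat\mu^2+O(\hat\mu^4). \tag{3.2}
$$

### 3.2. Light quarks

At $m=\mu=0$, eq. (2.10) with $n=4$ determines the $K_i$ themselves. The choice $H=U^2$ gives $K_2+2K_3=0$. The choices $H=Us_1^2,\ Us_1s_2,\ Us_3^2,\ s_1^2s_2s_3,\ s_1s_2s_3^2,\ s_1^3(s_2-s_3)$ then give

$$
\begin{aligned}
(d-2)(7-d)\,\{K_1,\,K_2,\,K_4\}&=\{4f_3(f_2+b_2),\ 4f_3(f_2-b_2),\ 8f_2b_3\},\\
d(9-d)K_5&=2K_1+4K_2+2K_3-2f_3(f_2+b_2),\\
d(9-d)K_6&=2K_4-2K_2+8K_3-4f_2b_3,\\
d(9-d)K_7&=6(K_3-K_2)+6f_3(f_2-b_2)+12f_4(f_1-b_1).
\end{aligned}\tag{3.3}
$$

With $\beta=\zeta_3/8\pi^2T^2$, $G=7\beta$, $\delta=4\ln2$ and $Y=31\zeta_5/32\pi^2T^2$, it follows that

$$
S_F=\tfrac89G-\tfrac{32}9G\delta-\tfrac83Y,\qquad S_A=\tfrac{196}9\beta-\tfrac43G-\tfrac49G\delta .
$$

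We also need $\partial_{m^2}F=-2G$, $\;\partial_{m^2}\chi=-1/2\pi^2$ and $\partial_{m^2}G=-3Y/2\pi^2T^2$ at $m=0$. Up to $O(m^4/T^4)$,

$$
\begin{aligned}
x_F-x_F|_{m=0}&=\frac{m^2}{\pi^2T^2}\Big[\Big(14L+\frac{280+392\ln2}9\Big)\zeta_3-\frac{31}3\zeta_5\Big],\\
x_A-x_A|_{m=0}&=\frac{m^2}{\pi^2T^2}\;\frac{92-14\ln2}9\,\zeta_3 .
\end{aligned}\tag{3.4}
$$

### 3.3. Heavy quarks

For $m\gg T$ and $\mu=0$, the quark frequency sum becomes an integral up to exponentially small terms. Substitute $s_1=s\alpha$, $s_2=s(1-\alpha)$ and $s_3=\tau-su$, with $u=\alpha(1-\alpha)$. Then $U=s\tau$ and

$$
\langle H\rangle=\int_0^1\! d\alpha\int_0^\infty\!\frac{s\,ds\;{\rm e}^{-sm^2}}{(4\pi s)^{(d+1)/2}}\int_{su}^\infty\!\frac{d\tau}{(4\pi\tau)^{d/2}}\;T\sum_{q_0}{\rm e}^{-\tau q_0^2}\,H. \tag{3.5}
$$

Write the $\tau$-integral as $\int_0^\infty-\int_0^{su}$. In the first part $\tau^n\to n!\,b_{n+1}$ for $n\geq0$, while $\tau^{-1}$ contributes at order $T^4$. In the second part the $q_0$-sum can also be replaced by an integral, which leaves Beta functions.

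Set $\ell=\ln(\bar\mu^2/m^2)$, $\Lambda=L-\ell$ and $y=4\pi^2T^2/3m^2$. Up to $O(T^4/m^4)$, for $i=1,\dots,7$,

$$
\begin{aligned}
(4\pi)^4m^2\bar K_i={}&\Big(0,\ 1,\ \tfrac{1+\Lambda}2,\ -\tfrac{5+3\Lambda}9,\ \tfrac14,\ \tfrac{1+6\Lambda}{36},\ -\tfrac14\Big)\\
&+y\,\Big(\tfrac13,\ \tfrac16,\ -\tfrac1{12},\ \tfrac1{30},\ \tfrac1{12},\ -\tfrac1{15},\ -\tfrac14\Big).
\end{aligned}\tag{3.6}
$$

Hence $m^2S_F=-\frac{26}3-\frac83\Lambda-\frac43y$ and $m^2S_A=\frac{94}9+\frac{16}3\Lambda-\frac2{15}y$. Inserting $F=\ell$, $G=1/2m^2$ and $\chi=\eta=0$, all logarithms of $T$ cancel:

$$
x_F=4\ell-\frac{13}3+O\Big(\frac{T^4}{m^4}\Big),\qquad
x_A=\frac{32}9-\frac{20}3\ell-\frac{8\pi^2T^2}{45m^2}+O\Big(\frac{T^4}{m^4}\Big). \tag{3.7}
$$

The $T$-independent terms must convert $g^2$ into the coupling of the theory without the heavy quark. For SU(3) they give

$$
\frac{\alpha_s^{(N_f-1)}}{\alpha_s^{(N_f)}}=1-\frac{\alpha_s}\pi\frac\ell6+\Big(\frac{\alpha_s}\pi\Big)^2\Big(\frac{11}{72}-\frac{11}{24}\ell+\frac{\ell^2}{36}\Big), \tag{3.8}
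$$

which is the known decoupling relation [15]. This tests the mass-dependent terms of eqs. (2.21) and (2.22), including the coefficients of the double sums.

Eq. (3.7) also shows that the threshold correction, which is exponentially small at one loop, falls only as $T^2/m^2$ at two loops.

### 3.4. Size of the corrections

For SU(3), let $\hat m=m/2\pi T$. Eqs. (3.2) and (3.4) give the shift relative to massless quarks at zero density, to quadratic order:

$$
\delta\Big(\frac T{g_E^2}\Big)=-\frac{14\zeta_3}{3(4\pi)^2}\sum_f\Big\{2\hat\mu_f^2\Big[1+a_\mu\frac{\alpha_s}{4\pi}\Big]+\hat m_f^2\Big[1+(a_m+8L)\frac{\alpha_s}{4\pi}\Big]\Big\}, \tag{3.9}
$$

$$
a_\mu=\frac{536-186\,\zeta_5/\zeta_3}{21}\approx17.9,\qquad a_m=\frac{1948+1442\ln2-372\,\zeta_5/\zeta_3}{63}\approx41.7 .
$$

At $\bar\mu=2\pi T$ the two brackets are $1+1.42\,\alpha_s$ and $1+3.17\,\alpha_s$. For $\alpha_s=0.2$, the new terms enhance the 1-loop density dependence by about 28% and the 1-loop mass dependence by about 63%.

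## 4. Spatial string tension

At leading order in the magnetostatic theory, the SU(3) spatial string tension is $\sqrt{\sigma_s}=0.553(1)\,g_M^2$ [16]. Integrating out the adjoint scalar $\phi$ of EQCD to two loops gives [17]

$$
\frac1{g_M^2}=\frac1{g_E^2}+\frac{C_A}{48\pi m_E}+\frac{19\,g_E^2C_A^2}{4608\,\pi^2m_E^2}+\delta_3, \tag{4.1}
$$

apart from a small term from the quartic couplings given in Ref. [2]. At leading order $m_E^2=g^2(C_AT^2/3+T_R\sum_f\chi_f)$.

The term $\delta_3$ is absent at zero density. It arises from the cubic interaction $\frac1{3!}v_{abc}\phi^a\phi^b\phi^c$ of EQCD [7], and is of the same order as the 2-loop term of eq. (2.20). For fundamental quarks of SU($N_c$), expanding the free quark pressure in a constant $A_0$ gives

$$
v_{abc}=\frac i4\,g^3\sqrt T\,d^{abc}\sum_f\frac{\partial\chi_f}{\partial\mu_f}.
$$

We compute $\delta_3$ from the sunset graph, whose weight is $-\frac1{12}v_{abc}v_{abc}$. The scalar propagator is the $\delta_{\mu\nu}$ part of $\mathcal G$ in eq. (2.5), and has no term linear in the field. Its quadratic term inserts $-s_1^2/6-s_1^2s_2s_3/3U$ on one line. By eq. (2.15) with all $M_i=m_E$, this equals

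$$
-\frac{1}{(4\pi)^2m_E^4}\Big(\frac1{54}+\frac1{486}\Big)=-\frac{5}{243\,(4\pi)^2m_E^4}.
$$

Each of the three lines has the colour factor $N_cB^aB^a\,v_{bcd}v_{bcd}/(N_c^2-1)$. Using $d^{abc}d^{abc}=(N_c^2-4)(N_c^2-1)/N_c$, we obtain

$$
\delta_3=-\frac{5\,(N_c^2-4)\,g^6T}{7776\,(4\pi)^2m_E^4}\Big(\sum_f\frac{\partial\chi_f}{\partial\mu_f}\Big)^2 . \tag{4.2}
$$

For $N_c=3$ and three massless flavours with a common small $\mu$, this is about half a percent of the 2-loop density term in eq. (3.9).

Eqs. (2.20), (4.1) and (4.2) extend the 2-loop estimate of Ref. [2] to massive quarks and finite density. Like that estimate, they are not a complete weak-coupling expansion of $\sigma_s$. Soft 3-loop and non-perturbative corrections enter at relative order $g^3$ [5] and are not included.

## 5. Conclusions

We have determined the 2-loop gauge coupling of EQCD with its full dependence on quark masses and chemical potentials, eqs. (2.20)–(2.22). This raises the accuracy of $g_E^2$ from one loop to two at finite density and across the strange, charm and bottom thresholds. The additional terms are sizeable, as eq. (3.9) shows.

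The result passes four separate checks:

- Its poles cancel against the standard mass and coupling counterterms.
- It reproduces Ref. [2] for $m=\mu=0$ in any dimension.
- Its massless Abelian part reproduces Ref. [10] at any density.
- Its heavy-quark limit reproduces the 2-loop decoupling of $\alpha_s$.

The formula holds for all $m/T$ and $\mu/T$, although its use in EQCD requires $m_E\ll2\pi T$. We have not tabulated the double sum at intermediate masses, and the fermionic 3-loop terms are not addressed here.

## Appendix A. One-loop integrals

The Matsubara sum gives $f_1=f_1|_{T=\mu=0}-\int\!\frac{d^dp}{(2\pi)^d}\frac{n_++n_-}{2\omega}$. The other fermionic integrals follow from

$$
f_{n+1}=-\tfrac1n\partial_{m^2}f_n,\qquad h_2=\tfrac i2\partial_\mu f_1,\qquad h_3=-\tfrac12\partial_{m^2}h_2 .
$$

Suppressing a factor $(4\pi)^{-2}$ in each integral, and terms of $O(\epsilon)$,

$$
\begin{gathered}
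b_1=\frac{4\pi^2T^2}3,\qquad b_2=\frac1\epsilon+L,\qquad b_3=\frac{\zeta_3}{8\pi^2T^2},\\
f_1+m^2f_2=-m^2-2\pi^2\chi,\qquad f_2=\frac1\epsilon+F,\qquad f_3=G,\\
h_2=-2i\int_0^\infty\! dp\,(n_+-n_-),\qquad h_2h_3=\eta .
\end{gathered}\tag{A.1}
$$

For $m=0$, doing the spatial integral first leaves Hurwitz zeta functions. With $z$ and $\delta$ as in Section 3.1,

$$
F=L+\delta,\qquad G=-\frac{{\rm Re}\,\psi''(z)}{16\pi^2T^2},\qquad\chi=\frac{T^2}3(1+12\hat\mu^2),\qquad\eta=\hat\mu\,{\rm Im}\,\psi'(z). \tag{A.2}
$$

At $m=\mu=0$, $f_4=31\zeta_5/64\pi^4T^4$ and $b_1-f_1=2\pi^2T^2$, so that $f_4(b_1-f_1)=Y$.

## References

[1] P. Ginsparg, Nucl. Phys. B 170 (1980) 388; T. Appelquist and R.D. Pisarski, Phys. Rev. D 23 (1981) 2305; E. Braaten and A. Nieto, Phys. Rev. D 53 (1996) 3421.

[2] M. Laine and Y. Schröder, *Two-loop QCD gauge coupling at high temperatures*, hep-ph/0503061.

[3] M. Cheng et al., *The spatial string tension and dimensional reduction in QCD*, arXiv:0806.3264.

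[4] I. Ghişoiu, PhD thesis, University of Bielefeld (2013).

[5] M. Laine, P. Schicho and Y. Schröder, *Soft thermal contributions to 3-loop gauge coupling*, arXiv:1803.08689.

[6] F. Bernardo, R. Guillermo Reinle and P. Schicho, *Matching higher-dimensional operators at finite temperature for general models*, arXiv:2605.15176.

[7] A. Hart, M. Laine and O. Philipsen, hep-ph/0004060; A. Vuorinen, hep-ph/0305183.

[8] M. Laine and Y. Schröder, *Quark mass thresholds in QCD thermodynamics*, hep-ph/0603048.

[9] M. Laine, P. Schicho and Y. Schröder, *A QCD Debye mass in a broad temperature range*, arXiv:1911.09123.

[10] O. Ferreira, E.S. Fraga, T. Gorda, R. Paatelainen, L. Sandbote and K. Seppänen, *Static linear response of hot and dense QCD matter to electromagnetic fields: Leading hard and soft QCD corrections*, arXiv:2606.16377.

[11] L.F. Abbott, Nucl. Phys. B 185 (1981) 189.

[12] J. Schwinger, Phys. Rev. 82 (1951) 664; V.I. Ritus, Sov. Phys. JETP 42 (1975) 774.

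[13] A.I. Davydychev and J.B. Tausk, Phys. Rev. D 53 (1996) 7381; O.V. Tarasov, Phys. Rev. D 54 (1996) 6479.

[14] J. Österman, P. Schicho and A. Vuorinen, arXiv:2304.05427; A.I. Davydychev, P. Navarrete and Y. Schröder, arXiv:2312.17367; L. Gil, J. López Miras and A. Moreno-Sánchez, arXiv:2605.06775.

[15] S.A. Larin, T. van Ritbergen and J.A.M. Vermaseren, Nucl. Phys. B 438 (1995) 278; K.G. Chetyrkin, B.A. Kniehl and M. Steinhauser, Nucl. Phys. B 510 (1998) 61.

[16] M.J. Teper, Phys. Rev. D 59 (1999) 014512; B. Lucini and M. Teper, Phys. Rev. D 66 (2002) 097502.

[17] P. Giovannangeli, Phys. Lett. B 585 (2004) 144.
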